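# A short proof of the Kelley–Lovett–Meka separation in Number-on-Forehead communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelley, Lovett and Meka gave an explicit function on $[N]^3$ with constant randomized Number-on-Forehead complexity and nondeterministic complexity $\Omega((\log N)^{1/3})$. Kelley and Lyu simplified parts of the argument and improved the exponent to $1/2$. We give a short, self-contained proof of the $\Omega(\sqrt{\log N})$ bound for the same function. The main observation is that reflecting each row of a matrix about its mean preserves all inner products between rows. This removes both the spectral positivity argument and the minimum-degree conditions of the earlier proofs.

## 1. Introduction

In the three-party Number-on-Forehead (NOF) model [CFL83], each player sees two of the three inputs $x,y,z$. Let $q$ be a prime power, $V=\mathbb F_q^k$ and $N=q^k$, and define

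$$
D=\{(x,y,z)\in V^3:\ x\cdot y=x\cdot z=y\cdot z\}.
$$

We identify sets with their indicator functions. Logarithms are to base 2.

### Previous results

Beame, David, Pitassi and Woelfel [BDPW10] showed by counting that some functions on $[N]^3$ have randomized complexity $O(1)$ and nondeterministic complexity $\Omega(\log N)$.

Kelley, Lovett and Meka [KLM24] gave the first strong explicit separation. For a sufficiently large constant $k$ ($k=34$ suffices), they proved that $D$ has randomized complexity $O(1)$ and nondeterministic complexity $\Omega((\log N)^{1/3})$. Kelley and Lyu [KL25] simplified the analytic part of that proof and obtained $\Omega(\sqrt{\log N})$. To my knowledge, theirs is the best bound and the simplest previous proof.

Two related results are known. The corners theorem of [JLLOS25] gives a $(\log N)^{\Omega(1)}$ bound for Exactly-$N$, by a much longer argument. Yang and Zhang [YZ25] obtain an optimal separation in the restricted one-way model.

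### The result

**Theorem 1.** *Let $q$ be a prime power and $k\ge5$.*

1. *$D$ has a public-coin NOF protocol that sends $6$ bits and errs with probability at most $1/4$.*
2. *Every deterministic or nondeterministic NOF protocol for $D$ has cost at least*
$$
\tfrac1{11}\min\bigl\{\log q,\ \sqrt{\log N}\bigr\}-2.
$$

For fixed $k$, the minimum equals $\sqrt{\log N}$ once $q\ge2^k$. So Theorem 1 contains the main theorem of [KLM24] and the improved bound of [KL25], for every fixed $k\ge5$.

For $k\ge\log q$ the bound is tight up to a constant factor: one player can announce $x\cdot y$, and the other two reply with one bit each.

### What is new

The contribution is the proof. The exponent $1/2$ is not improved. The proof uses only the Cauchy–Schwarz, Hölder and Jensen inequalities and Parseval's identity. It makes three simplifications.

1. **A reflection replaces spectral positivity and degree regularization.** The central difficulty is to bound the entries of a matrix product from *below*, given only *upper* bounds on the densities of rectangles. Both [KLM24, §4.3] and [KL25, §3.3] center the matrices, require a lower bound on every row mean, and invoke a lemma of Kelley and Meka [KM23] on random variables with nonnegative odd moments. In [KLM24, §5], the row condition costs a second density-increment argument and a pruning step. We use instead Lemma 2, which holds for all real matrices, and one application of Hölder's inequality.

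2. **One maximization controls all rectangles exactly.** We choose a cube by maximizing a potential built from marginals capped at $1$. The required bound then holds for every rectangle, however small, with no error term. Sorting a list converts it into a moment bound (Lemma 3). This replaces the sifting argument of [KLM24, §4.2] and the comparison of flat norms with operator norms in [KL25, §2].

3. **Parseval's identity gives the pseudorandomness of $D$ directly** (Lemma 5). The expander colorings and subgraph counting lemmas of [KLM24, §6] are not needed.

Several ideas are borrowed. The plan of passing to an extremal cube and counting triangles in its three marginals is from [KLM24], which builds on [KM23]. So are the quantity $U_r$ below and the Cauchy–Schwarz step in Lemma 2. Lemma 3 is a version of [KL25, Lemma 3.2], and it uses their idea of testing a matrix against its own rows.

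## 2. Two inequalities for matrices

All averages are uniform over nonempty finite sets. For $u,v:Z\to\mathbb R$, write $\langle u,v\rangle=\mathbb E_z\,u(z)v(z)$. For a matrix $f:X\times Z\to\mathbb R$ with rows $f_x=f(x,\cdot)$ and an integer $r\ge1$, put

$$
U_r(f)=\mathbb E_{x,x'}\langle f_x,f_{x'}\rangle^r
=\mathbb E_{z_1,\dots,z_r}\Bigl(\mathbb E_x\prod_{i=1}^r f(x,z_i)\Bigr)^2.
$$

**Lemma 2 (reflection).** *Let $f:X\times Z\to\mathbb R$ and $g:Y\times Z\to\mathbb R$ have row means $a(x)=\mathbb E_z f(x,z)$ and $b(y)=\mathbb E_z g(y,z)$. Then*

$$
\mathbb E_{x,y}\bigl(2a(x)b(y)-\langle f_x,g_y\rangle\bigr)^r\le\sqrt{U_r(f)\,U_r(g)}.
$$

*Proof.* Let $\tilde f(x,z)=2a(x)-f(x,z)$. Expanding gives

$$
\langle\tilde f_x,\tilde f_{x'}\rangle=\langle f_x,f_{x'}\rangle,
\qquad
\langle\tilde f_x,g_y\rangle=2a(x)b(y)-\langle f_x,g_y\rangle.
$$

The first identity shows that $U_r(\tilde f)=U_r(f)$. By the second identity and Cauchy–Schwarz, the left side of the lemma is

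$$
\mathbb E_{z_1,\dots,z_r}\Bigl(\mathbb E_x\prod_i\tilde f(x,z_i)\Bigr)\Bigl(\mathbb E_y\prod_i g(y,z_i)\Bigr)\le\sqrt{U_r(\tilde f)\,U_r(g)}.\qquad\square
$$

**Lemma 3 (sorting).** *Let $f:X\times Z\to[0,1]$ and $0<\mu\le1$. Suppose that on every rectangle $S\times W$ of density $s>0$ in $X\times Z$, the mean of $f$ is at most $\mu s^{-1/(2r)}$. Then $U_r(f)\le4\mu^{2r-1}$.*

*Proof.* Let $n=|X|$ and $\theta=1-\frac1{2r}$. For every $S\subseteq X$ of size $i\ge1$ and every $w:Z\to[0,1]$,

$$
\mathbb E_{x\in S}\langle f_x,w\rangle\le\mu\,(n/i)^{1/(2r)}(\mathbb Ew)^\theta. \tag{1}
$$

Indeed, when $w$ is an indicator function this is the hypothesis. The general case follows from $w=\int_0^1\mathbf 1[w>t]\,dt$ and the concavity of $u\mapsto u^\theta$.

Sort the $n$ numbers $\langle f_x,w\rangle$ in decreasing order. The $i$-th is at most the mean of the first $i$, so it is at most the right side of (1). Since $\frac1n\sum_{i=1}^n\sqrt{n/i}\le2$,

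$$
\mathbb E_x\langle f_x,w\rangle^r\le2\mu^r(\mathbb Ew)^{r\theta}.
$$

Taking $w=1$ shows that the row means $a(x)$ satisfy $\mathbb E[a^r]\le2\mu^r$. Taking $w=f_{x'}$, averaging over $x'$, and using concavity again gives

$$
U_r(f)\le2\mu^r\,\mathbb E[a^{r\theta}]\le2\mu^r(2\mu^r)^\theta\le4\mu^{2r-1}.\qquad\square
$$

## 3. Finding a dense cube

In this section $V$ is any set of size $N$, and $D$ is any subset of $V^3$.

A *cylinder intersection* is a set of the form

$$
F(x,y,z)=F_1(x,z)\,F_2(y,z)\,F_3(x,y),\qquad F_i:V^2\to\{0,1\}.
$$

A *cube* is a nonempty set $C=X\times Y\times Z\subseteq V^3$. Its density is $\rho(C)=|C|/N^3$. For $p>0$, call $D$ *$(p,\varepsilon)$-balanced on $C$* if

$$
\mathbb E_{x\in X,\,y\in Y}\bigl|\,p^{-1}\,\mathbb E_{z\in Z}D(x,y,z)-1\,\bigr|\le\varepsilon,
$$

and the same holds with $x$ or $y$ as the inner variable. In that case, the density of $D$ in $C$ lies between $(1-\varepsilon)p$ and $(1+\varepsilon)p$.

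**Proposition 4.** *Let $d\ge1$ be an integer and $\varepsilon=2^{-3d-6}$. Call a cube large if its density is at least $2^{-16d^2}$. Suppose that $D$ is $(p,\varepsilon)$-balanced on every large cube. If $F$ is a cylinder intersection with $|F\cap D|\ge2^{1-d}pN^3$, then some large cube $C$ satisfies*

$$
|F\cap C|\ge2^{-3d-2}|C|.
$$

*Proof.* Let $T=F\cap D$ and $r=8d$.

**Step 1: choose the cube.** For each cube $C=X\times Y\times Z$, define capped marginals on its three faces:

$$
\begin{aligned}
f_C(x,z)&=\min\{1,\ p^{-1}\mathbb E_{y\in Y}T(x,y,z)\},\\
g_C(y,z)&=\min\{1,\ p^{-1}\mathbb E_{x\in X}T(x,y,z)\},\\
h_C(x,y)&=\min\{1,\ p^{-1}\mathbb E_{z\in Z}T(x,y,z)\}.
\end{aligned}
$$

Let $\mu(C)=\max\{\mathbb Ef_C,\mathbb Eg_C,\mathbb Eh_C\}$, which is at most $1$. Since $T\subseteq D$,

$$
0\le p^{-1}\mathbb E_{z\in Z}T-h_C\le\bigl|p^{-1}\mathbb E_{z\in Z}D-1\bigr|,
$$

and similarly for $f_C$ and $g_C$. Hence:

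$$
\text{on a large cube, capping lowers each marginal by at most $\varepsilon$ on average.} \tag{2}
$$

In particular, $\mu(V^3)\ge2^{1-d}-\varepsilon\ge2^{-d}$.

Among all cubes, fix $C=X\times Y\times Z$ maximizing

$$
\mu(C)\,\rho(C)^{1/(2r)}.
$$

The maximum is at least $2^{-d}$, and both factors are at most $1$. Thus $\mu(C)\ge2^{-d}$ and $\rho(C)\ge2^{-2rd}=2^{-16d^2}$, so $C$ is large.

From now on, write $f,g,h,\mu$ for $f_C,g_C,h_C,\mu(C)$, and let $x,y,z$ range over $X,Y,Z$. Let $a(x)$ and $b(y)$ be the row means of $f$ and $g$, and put

$$
P(x,y)=2a(x)b(y)-\langle f_x,g_y\rangle.
$$

If $f(x,z)>0$, then $(x,z)$ extends to a point of $T\subseteq F$, so $F_1(x,z)=1$. Thus $f\le F_1$, and likewise $g\le F_2$ and $h\le F_3$. Therefore

$$
\frac{|F\cap C|}{|C|}\ \ge\ \mathbb E[fgh]\ =\ 2\,\mathbb E[hab]-\mathbb E[hP]. \tag{3}
$$

**Step 2: $\mathbb E[hP]\le\frac32\mu^3$.** Let $S\times W$ be a rectangle of density $s>0$ in $X\times Z$, and let $C'=S\times Y\times W$. Then $f_{C'}$ is exactly the restriction of $f$ to $S\times W$, and $\rho(C')=s\rho(C)$. By the maximality of $C$,

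$$
\mathbb E_{S\times W}f\le\mu(C')\le\mu s^{-1/(2r)}.
$$

The same argument applies to $g$. Lemmas 2 and 3 now give $\mathbb E[P^r]\le4\mu^{2r-1}$. Since $r$ is even, $0\le h\le1$ and $\mathbb Eh\le\mu$, Hölder's inequality yields

$$
\mathbb E[hP]\le(\mathbb Eh)^{1-1/r}\,\mathbb E[P^r]^{1/r}\le\mu^3(2/\mu)^{2/r}\le\sqrt2\,\mu^3\le\tfrac32\mu^3.
$$

Here we used $2/\mu\le2^{2d}$ and $r=8d$.

**Step 3: $\mathbb E[hab]\ge\mu^3-7\varepsilon$.** Let $a'(x)=\mathbb E_yh(x,y)$ and $b'(y)=\mathbb E_xh(x,y)$. With the convention $0/0=0$, both $h/a'$ and $h/b'$ have mean at most $1$. So Hölder's inequality gives the classical bound for three-edge paths [AWM60]:

$$
\mathbb Eh=\mathbb E\bigl[(ha'b')^{1/3}(h/a')^{1/3}(h/b')^{1/3}\bigr]\le\mathbb E[ha'b']^{1/3}.
$$

Without the caps, $a(x)$ and $a'(x)$ would both equal $p^{-1}\mathbb E_{y,z}T(x,y,z)$. So (2) gives $\mathbb E|a-a'|\le2\varepsilon$, and likewise $\mathbb E|b-b'|\le2\varepsilon$. The three uncapped marginals have the same mean, so (2) also gives $\mathbb Eh\ge\mu-\varepsilon$. As $h,a,b,a',b'$ take values in $[0,1]$,

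$$
\mathbb E[hab]\ge\mathbb E[ha'b']-4\varepsilon\ge(\mu-\varepsilon)^3-4\varepsilon\ge\mu^3-7\varepsilon.
$$

Substituting Steps 2 and 3 into (3), we obtain

$$
\frac{|F\cap C|}{|C|}\ge\tfrac12\mu^3-14\varepsilon\ge2^{-3d}\bigl(\tfrac12-\tfrac{14}{64}\bigr)\ge2^{-3d-2}.\qquad\square
$$

## 4. Proof of Theorem 1

We return to $V=\mathbb F_q^k$ and the set $D$ of the introduction.

**Lemma 5.** *On every cube $X\times Y\times Z$ of density $\rho$, the set $D$ is $\bigl(q^{-2},\,q^2/\sqrt{\rho N}\bigr)$-balanced.*

*Proof.* Since $D$ is symmetric in $x,y,z$, it suffices to treat the inner variable $z$. Let $\chi$ be a nontrivial additive character of $\mathbb F_q$, and let $\phi(u)=\mathbb E_{z\in Z}\chi(u\cdot z)$. Parseval's identity gives $\sum_{u\in V}|\phi(u)|^2=N/|Z|$. By orthogonality of characters,

$$
q^2D(x,y,z)=\sum_{s,t\in\mathbb F_q}\chi\bigl(s(x\cdot z-x\cdot y)+t(y\cdot z-x\cdot y)\bigr).
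$$

Averaging over $z\in Z$ and separating the term $s=t=0$ gives

$$
\bigl|q^2\,\mathbb E_{z\in Z}D(x,y,z)-1\bigr|\le\sum_{(s,t)\ne(0,0)}|\phi(sx+ty)|.
$$

For $(s,t)\ne(0,0)$, the map $(x,y)\mapsto sx+ty$ from $V^2$ to $V$ is $N$-to-one. Hence

$$
\mathbb E_{x\in X,\,y\in Y}|\phi(sx+ty)|^2\le\frac{N}{|X||Y|}\cdot\frac N{|Z|}=\frac1{\rho N}.
$$

By Cauchy–Schwarz, each of the $q^2-1$ terms has mean at most $1/\sqrt{\rho N}$. $\square$

**The randomized protocol.** This is the usual equality test, as in [KLM24]. The public coins choose a uniformly random function $H:\mathbb F_q\to\{0,1\}^2$. Each player announces the value of $H$ at the inner product of the two inputs they see. They accept if the three messages agree. Inputs in $D$ are always accepted, and any other input is accepted with probability at most $1/4$.

**The lower bound.** Suppose that $D$ has a nondeterministic protocol of cost $c$. Deterministic protocols are a special case. For a fixed accepting transcript, including the nondeterministic guess, each player's consistency with it depends only on the two inputs that player sees. So $D$ is a union of at most $2^c$ cylinder intersections [BNS92].

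Put $d=c+2\ge2$ and $\varepsilon=2^{-3d-6}$. If $d\ge\frac1{11}\sqrt{\log N}$ we are done, so assume that $\log N>121d^2$. Since $k\ge5$, we have $q^2\le N^{2/5}$. Thus for every $\rho\ge2^{-16d^2}$,

$$
\frac{q^2}{\sqrt{\rho N}}\le2^{8d^2}N^{-1/10}\le2^{-4d^2}\le\varepsilon.
$$

By Lemma 5, $D$ is $(q^{-2},\varepsilon)$-balanced on every large cube. In particular, $|D|\ge\frac12q^{-2}N^3$. So one of the cylinder intersections $F\subseteq D$ has size at least $2^{-c-1}q^{-2}N^3=2^{1-d}q^{-2}N^3$.

Proposition 4 now gives a large cube $C$ with

$$
2^{-3d-2}\le\frac{|F\cap C|}{|C|}\le\frac{|D\cap C|}{|C|}\le2q^{-2}.
$$

Hence $2\log q\le3d+3\le6d$, so $d\ge\frac13\log q$. In both cases,

$$
c+2\ge\tfrac1{11}\min\bigl\{\log q,\sqrt{\log N}\bigr\}.\qquad\square
$$

## 5. General pseudorandom sets

The argument also recovers the general theorem behind the separation in [KLM24].

Let $D\subseteq[N]^3$ have density $p>0$ and be *$\gamma$-pseudorandom with respect to large cubes* in their sense. This means that on every cube $X\times Y\times Z$ of density at least $\gamma$, the function $v=p^{-1}\mathbb E_{z\in Z}D$ satisfies $\mathbb E[v],\mathbb E[v^2]\in[1-\gamma,1+\gamma]$, and likewise in the other two directions. Then $\mathbb E[(v-1)^2]\le3\gamma$, so $D$ is $(p,\sqrt{3\gamma})$-balanced on these cubes.

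If $\gamma\le2^{-20d^2}$, then $\sqrt{3\gamma}\le2^{-3d-6}$ and Proposition 4 applies. So every cylinder intersection containing at least a $2^{1-d}$ fraction of $D$ has density at least

$$
2^{-16d^2-3d-2}\ge2^{-21d^2}
$$

in $[N]^3$. This is [KLM24, Theorem 2.10] with $d^2$ in place of $d^3$.

Kelley and Lyu obtain this quadratic dependence under a weaker, one-sided hypothesis, and they deduce a covering theorem for cylinder intersections. Those extensions are not needed for the separation and are not reproved here.
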